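\documentclass[11pt]{amsart}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\e}{\varepsilon}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\weaks}{\stackrel{*}{\rightharpoonup}}

\title[A short proof for density-constrained diffusion]{Advection-diffusion under a density constraint:\\ a short convergence proof for the splitting scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M\'esz\'aros and Santambrogio solved the Fokker-Planck equation with a bounded drift and the constraint $\rho\le1$ by alternating the unconstrained evolution with a Wasserstein projection. We give a short, self-contained proof of their convergence theorem. Optimal transport enters the estimates through one pointwise inequality for the pressure. This inequality shows that the usual $L^2$ energy estimate survives the projections and also controls the pressure, so that weak convergence in Hilbert spaces is enough to conclude. All the assertions of the original theorem are obtained, for the whole family of approximations.
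\end{abstract}

\maketitle

\section{Introduction}

In the hard congestion models of crowd motion introduced in \cite{MRS,MRSV}, a population follows a prescribed velocity field $u$ as long as its density $\rho$ stays below $1$. Where this threshold is reached, a pressure $p$ appears and corrects the motion. We refer to \cite{survey} for an overview. If the individuals also diffuse, and cannot leave a domain $\Om$, one is led to the system
\begin{equation}\label{pde}
\left\{
\begin{array}{ll}
\partial_t\rho-\Delta\rho+\nabla\cdot\big(\rho(u-\nabla p)\big)=0 & \text{in } [0,T]\times\Om,\\
p\ge0,\quad \rho\le1,\quad p(1-\rho)=0 & \text{in } [0,T]\times\Om,
\end{array}
\right.
\end{equation}
with no flux through $\partial\Om$ and with an initial probability density $\rho_0\le1$.

\subsection{The existing results of \cite{MS,DM}}
The main theorem of M\'esz\'aros and Santambrogio \cite[Theorem 3.1]{MS} constructs a solution of \eqref{pde}, for any $u\in L^\infty$, as the limit of a splitting scheme. One step consists in solving the Fokker-Planck equation for a time $\tau$ and projecting the result onto $\{\rho\le1\}$ in the distance $W_2$. Their proof gives convergence along subsequences. Uniqueness for \eqref{pde} was established by Di Marino and M\'esz\'aros \cite{DM} through a regularized dual equation.

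To our knowledge, the argument of \cite{MS} is the only available proof of the convergence theorem. It takes place in the Wasserstein space. An entropy dissipation inequality, obtained by regularizing the drift and the datum, bounds the metric derivative of the Fokker-Planck flow. A structure theorem from \cite{DMSV} shows that projecting decreases the entropy. The limit is then taken with the help of the Benamou-Brenier functional, an equi-integrability argument, and a lemma from \cite{MRS} for the relation $p(1-\rho)=0$.

The projection has recently been shown to be nonexpansive (see \cite{contr} and the work of Han and Zhu cited there). We do not use this fact. A stability argument would need a matching estimate for the Fokker-Planck step, which usually comes from a one-sided Lipschitz condition on $u$.

\subsection{An $L^2$ counterpart}
If $\rho$ is the projection of $\mu$, the optimal map from $\rho$ to $\mu$ has the form $\id+\nabla q$, where $q$ is a pressure. Our estimates come from the inequality
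\begin{equation}\label{key}
q\big(x+\nabla q(x)\big)\ \ge\ q(x)+\tfrac12|\nabla q(x)|^2 .
\end{equation}
Think of $q$ as a price for occupying a location. Then \eqref{key} says that a particle moved by the projection pays no more, transport included, than it would pay by staying where it was.

At the zeros of $q$, the inequality implies $\|\rho\|_{L^2}\le\|\mu\|_{L^2}$. Hence the linear energy estimate holds for the scheme with unchanged constants. After integration, it allows us to bound the pressure by using it as a test function in the preceding Fokker-Planck step. Densities and pressures are thus bounded in $L^2(0,T;H^1(\Om))$. Since $\rho\nabla p=\nabla p$, the equation is linear in $(\rho,p)$ and passes to weak limits. Metric derivatives, the Benamou-Brenier functional and entropy estimates along the scheme are no longer needed. A logarithm appears once, as a test function in the limit equation, to check that the velocity is square integrable.

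Several ingredients are borrowed. The construction of $q$ from a Kantorovich potential is that of \cite[Section 3.1]{MRS}. Working with the pressure as a dual variable is the point of view of \cite{JKT,JLL}, and \eqref{key} is the familiar fact that a function lies above its inf-convolution. The saturation property, which we recover from \eqref{key}, is due to \cite{Fig,DMSV}. From \cite{MS} we keep the change of variables in Step 4 below, and Step 3 is a direct form of the compactness argument suggested there after Lemma 3.5. For uniqueness we use the classical $H^{-1}$ method \cite{Bre71}; see \cite{HLP} for its use under a density constraint. The contribution of this note is the use of \eqref{key} to close all the estimates on the scheme in $L^2$.

\subsection{Plan of the paper and main result}
Section \ref{sec:prelim} states the textbook facts that we use and proves what we need about the projection. Section \ref{sec:main} describes the scheme and proves the main result, Theorem \ref{main}, which contains \cite[Theorem 3.1]{MS}. Section \ref{sec:var} records two variants covered by the same proof.

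\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and standard facts}
Let $\Om\subset\R^d$ be open, bounded and convex, with $|\Om|>1$. We write $\cP(\Ob)$ for the probability measures on $\Ob$, identify absolutely continuous measures with their densities, and set $\cK:=\{\rho\in\cP(\Ob):\rho\le1\}$. The norm of $L^2(\Om)$ is $\|\cdot\|$. Integrals without a domain are over $\Om$, with respect to $\dd x$ unless another measure is shown.

\smallskip
\emph{Optimal transport} (see \cite[Chapters 1 and 5]{OTAM}). The distance $W_2$ metrizes weak-$*$ convergence in $\cP(\Ob)$. Let $\Phi\subset C(\Ob)$ be the compact convex set of $\mathrm{diam}(\Om)$-Lipschitz functions vanishing at a fixed point, and let $\varphi^c(y):=\min_{z\in\Ob}\{\frac12|z-y|^2-\varphi(z)\}$. Kantorovich duality reads
\[
\tfrac12W_2^2(\sigma,\mu)=\max_{\varphi\in\Phi}\ \int_{\Ob}\varphi\dd\sigma+\int_{\Ob}\varphi^c\dd\mu .
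\]
A maximizer $\varphi$ is called a Kantorovich potential. It satisfies $\varphi(x)+\varphi^c(y)=\frac12|x-y|^2$ for $\gamma$-a.e.\ $(x,y)$, for every optimal plan $\gamma$ from $\sigma$ to $\mu$. We also use the minimax theorem \cite{Sion}: $\min\max=\max\min$ for a separately continuous convex-concave function on a product of two compact convex sets.

\smallskip
\emph{Linear parabolic equations} (see \cite[Theorem 10.9]{Bre11} and \cite[Chapter III]{LSU}). We say that a curve $[a,b]\ni t\mapsto w_t\in L^2(\Om)$ \emph{has flux} $G\in L^2([a,b]\times\Om)^d$ if $w\in L^2(a,b;H^1(\Om))$ and
\begin{equation}\label{flux}
\int\phi\,(w_t-w_a)=\int_a^t\!\!\int\nabla\phi\cdot G\qquad\text{for all }\phi\in H^1(\Om),\ t\in[a,b].
\end{equation}
This is the weak form of $\partial_tw+\nabla\cdot G=0$ with $G\cdot n=0$ on $\partial\Om$. Such a curve is continuous in $L^2(\Om)$, and mollification in time gives the usual chain rule: for $F\in C^2(\R)$ with $F''$ bounded,
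\begin{equation}\label{chain}
\int F(w_t)-\int F(w_a)=\int_a^t\!\!\int F''(w)\,\nabla w\cdot G .
\end{equation}
If $u$ is bounded and $w_a\in L^2(\Om)$ is a probability density, exactly one curve starting at $w_a$ has flux $wu-\nabla w$. It consists of probability densities, and it is the solution of the Fokker-Planck equation with no-flux condition.

\smallskip
\emph{Pressures.} The gradient of a Sobolev function vanishes a.e.\ on each of its level sets. If $\rho\in\cK$, $p\in H^1(\Om)$ and $p(1-\rho)=0$, then
\begin{equation}\label{poinc}
\rho\nabla p=\nabla p\qquad\text{and}\qquad \|p\|\le C_\Om\|\nabla p\| .
\end{equation}
The identity holds because $\{\rho<1\}\subset\{p=0\}$. The bound follows from the Poincar\'e-Wirtinger inequality, because the mean $\bar p$ of $p$ satisfies $(|\Om|-1)\bar p=\int(1-\rho)(\bar p-p)$.

\subsection{The projection onto $\cK$}
We denote by $P_\cK[\mu]$ the minimizer of $W_2(\cdot,\mu)$ on the compact set $\cK$. It is known to be unique \cite{DMSV}, but what follows applies to any minimizer.

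\begin{lemma}\label{proj}
Let $\mu\in L^2(\Om)$ be a probability density and $\rho=P_\cK[\mu]$. There is a Lipschitz function $q\ge0$ with $q(1-\rho)=0$ such that $S:=\id+\nabla q$ is the optimal map from $\rho$ to $\mu$. Moreover,
\begin{itemize}
\item[(i)] $\frac12\|\nabla q\|^2\le\int q\,(\mu-\sigma)$ for every $\sigma\in\cK$;
\item[(ii)] $\|\rho\|\le\|\mu\|$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply the minimax theorem to $L(\sigma,\varphi):=\int\varphi\sigma+\int\varphi^c\mu$ on $\cK\times\Phi$. It gives $\varphi\in\Phi$ with
\[
\min_{\sigma\in\cK}L(\sigma,\varphi)=\tfrac12W_2^2(\rho,\mu)\ge L(\rho,\varphi).
\]
So $\varphi$ is a Kantorovich potential from $\rho$ to $\mu$, and $\rho$ minimizes $\int\varphi\sigma$ over $\sigma\in\cK$. Let $\ell$ be the essential supremum of $\varphi$ on $\{\rho>0\}$. Then $\varphi\ge\ell$ a.e.\ on $\{\rho<1\}$, since otherwise moving a little mass would lower $\int\varphi\rho$. Hence $q:=(\ell-\varphi)_+$ satisfies $q(1-\rho)=0$, and $q\ge\ell-\varphi$ with equality $\rho$-a.e.

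Let $\gamma$ be an optimal plan from $\rho$ to $\mu$. For $\gamma$-a.e.\ $(x,y)$, the point $x$ minimizes $z\mapsto\frac12|z-y|^2-\varphi(z)$ on $\Ob$. It therefore also minimizes
\[
z\mapsto\tfrac12|z-y|^2+q(z).
\]
Since $\rho$-a.e.\ $x$ is an interior point where $q$ is differentiable, we get $y=S(x)$. Comparing with $z=y$ gives \eqref{key} for $\rho$-a.e.\ $x$.

(i) Integrating \eqref{key} against $\rho$ and using \eqref{poinc}, we get $\frac12\|\nabla q\|^2\le\int q(\mu-\rho)$. Moreover $\int q\rho=\int q\ge\int q\sigma$.

(ii) For $\rho$-a.e.\ $x$, if one of the points $x$ and $S(x)$ lies in $\{q=0\}$, then $\nabla q(x)=0$ and the two points coincide. For $x$ this is the level set property, and for $S(x)$ it is \eqref{key}. Thus $\mu=S_\#\rho$ equals $\rho$ on $\{q=0\}$. Elsewhere $\rho=1$, so $|\rho-1|\le|\mu-1|$ a.e. Now square, integrate, and use $\int\rho=\int\mu$.
\end{proof}

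The optimal map determines $\nabla q=\rho\nabla q$, and hence $q$ by \eqref{poinc}. In particular, $q$ is the same pressure as in \cite{MS}.

\section{Convergence of the splitting scheme via $L^2$ estimates}\label{sec:main}

Fix $\rho_0\in\cK$ and assume
\begin{equation}\label{U}
u\in L^\infty([0,T]\times\Om;\R^d).\tag{U}
\end{equation}
Set $M:=\|u\|_{L^\infty}$ and extend $u$ by zero for $t>T$. A \emph{weak solution} of \eqref{pde} is a pair $\rho,p\in L^2(0,T;H^1(\Om))$ such that $\rho_t\in\cK$ for all $t$, $p\ge0$ and $p(1-\rho)=0$ a.e., and $\rho$ starts at $\rho_0$ and has flux $\rho u-\nabla\rho-\nabla p$. By \eqref{poinc}, this flux equals $\rho(u-\nabla p)-\nabla\rho$.

\subsection{The scheme and its interpolations}
Let $0<\tau\le1$, $t_k:=k\tau$ and $I_k:=[t_k,t_{k+1}[$ for $k\ge0$.

\smallskip
\noindent\textbf{The scheme.} Put $\rho_0^\tau:=\rho_0$. Given $\rho_k^\tau$, let $(\tilde\rho^\tau_t)_{t\in I_k}$ solve the Fokker-Planck equation with drift $u$ and datum $\rho^\tau_k$ at time $t_k$. Let $\mu_{k+1}^\tau$ be its limit as $t\uparrow t_{k+1}$. Define $\rho_{k+1}^\tau:=P_\cK[\mu_{k+1}^\tau]$, and write the function $q$ of Lemma \ref{proj} as $\tau p_{k+1}^\tau$.

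\smallskip
Three interpolations, each with its momentum, are considered in \cite{MS}. In their definitions, $t\in I_k$.

\smallskip
\emph{The Fokker-Planck interpolation} is $\tilde\rho^\tau_t$, with $\tilde E^\tau_t:=\tilde\rho^\tau_tu_t-\nabla\tilde\rho^\tau_t$.

\smallskip
\emph{The piecewise constant interpolation} is $\hat\rho^\tau_t:=\rho^\tau_{k+1}$, with $p^\tau_t:=p^\tau_{k+1}$ and $\hat E^\tau_t:=\hat\rho^\tau_t\nabla p^\tau_t=\nabla p^\tau_t$.

\smallskip
\emph{The continuous interpolation} runs through the Fokker-Planck step in the first half of $I_k$, and through the geodesic from $\mu^\tau_{k+1}$ to $\rho^\tau_{k+1}$ in the second half. These halves are parametrized by $a(t):=(t+t_k)/2$ and $b(t):=(t+t_{k+1})/2$. With $S_t:=\id+(t_{k+1}-t)\nabla p^\tau_t$, we set
\begin{equation}\label{interp}
(\rho^\tau,E^\tau)_{a(t)}:=\big(\tilde\rho^\tau_t,\ 2\tilde E^\tau_t\big),\qquad
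(\rho^\tau,E^\tau)_{b(t)}:=\big((S_t)_\#\hat\rho^\tau_t,\ -2(S_t)_\#\hat E^\tau_t\big).
\end{equation}

\begin{theorem}\label{main}
Let $\rho_0\in\cK$ and assume \eqref{U}. Then \eqref{pde} has a unique weak solution $(\rho,p)$, and $t\mapsto\rho_t$ is continuous for $W_2$. As $\tau\to0$, the curves $\rho^\tau,\tilde\rho^\tau,\hat\rho^\tau$ converge to $\rho$ in $W_2$, uniformly on $[0,T]$, and
\[
\tilde E^\tau\weaks\tilde E:=\rho u-\nabla\rho,\qquad \hat E^\tau\weaks\hat E:=\nabla p,\qquad E^\tau\weaks E:=\tilde E-\hat E
\]
as vector measures on $[0,T]\times\Ob$. Furthermore, there are measurable vector fields $v,\tilde v,\hat v$ such that
\begin{itemize}
\item[(1)] $E=\rho v$, $\tilde E=\rho\tilde v$ and $\hat E=\rho\hat v$;
\item[(2)] $\int_0^T\!\int\big(|v|^2+|\tilde v|^2+|\hat v|^2\big)\rho<+\infty$;
\item[(3)] $v=\tilde v-\hat v$ and $\hat v=\nabla p$.
\end{itemize}
\end{theorem}

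We need two lemmas. The first contains all the estimates on the scheme. The second serves only for uniqueness and for passing from subsequences to the whole family.

\begin{lemma}\label{est}
For all $t\ge0$ and $k\ge0$,
\[
\|\tilde\rho^\tau_t\|^2+\int_0^t\big(\|\nabla\tilde\rho^\tau_s\|^2+\|\tilde E^\tau_s\|^2\big)\dd s\le e^{M^2t},
\qquad
\tau\|\nabla p^\tau_{k+1}\|^2\le4\int_{I_k}\|\tilde E^\tau_s\|^2\dd s .
\]
In particular, on every bounded time interval, $\tilde\rho^\tau$ and $p^\tau$ are bounded in $L^2_tH^1_x$ independently of $\tau$.
\end{lemma}

\begin{proof}
Since $\nabla\tilde\rho^\tau+\tilde E^\tau=\tilde\rho^\tau u$, the chain rule \eqref{chain} gives, a.e.\ on each $I_k$,
\[
\frac{\mathrm d}{\mathrm dt}\|\tilde\rho^\tau\|^2=2\int\nabla\tilde\rho^\tau\cdot\tilde E^\tau
=\|\tilde\rho^\tau u\|^2-\|\nabla\tilde\rho^\tau\|^2-\|\tilde E^\tau\|^2 .
\]
So the left-hand side $Y(t)$ of the first estimate satisfies $Y'\le M^2Y$ on each $I_k$. By Lemma \ref{proj}(ii) its jumps are nonpositive, and $Y(0)\le1$. Hence $Y(t)\le e^{M^2t}$.

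Next apply Lemma \ref{proj}(i) with $\sigma=\rho^\tau_k$, and test the Fokker-Planck step with $p^\tau_{k+1}$:
\[
\frac\tau2\|\nabla p^\tau_{k+1}\|^2\le\int p^\tau_{k+1}(\mu^\tau_{k+1}-\rho^\tau_k)=\int_{I_k}\!\int\nabla p^\tau_{k+1}\cdot\tilde E^\tau .
\]
The Cauchy-Schwarz inequality gives the second estimate. Summing it over $k$ and using \eqref{poinc} gives the bound on $p^\tau$.
\end{proof}

\begin{lemma}\label{uniq}
Problem \eqref{pde} has at most one weak solution.
\end{lemma}

\begin{proof}
Given two solutions, put $z:=\rho^1-\rho^2$ and $r:=p^1-p^2$. Then $z$ has flux $G:=zu-\nabla z-\nabla r$, and
\[
zr=p^1(1-\rho^2)+p^2(1-\rho^1)\ge0 .
\]
Since $\int z_t=0$, there is $\zeta_t\in H^1(\Om)$ with $\int\nabla\zeta_t\cdot\nabla\phi=\int z_t\phi$ for all $\phi\in H^1(\Om)$. By \eqref{flux}, $\nabla\zeta_t=\int_0^t\Pi G_s\dd s$, where $\Pi$ is the orthogonal projection of $L^2(\Om)^d$ onto gradients. Therefore
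\[
\frac12\frac{\mathrm d}{\mathrm dt}\|\nabla\zeta\|^2=\int\nabla\zeta\cdot G=\int zu\cdot\nabla\zeta-\|z\|^2-\int zr\le\frac{M^2}4\|\nabla\zeta\|^2 .
\]
Gr\"onwall's lemma gives $\nabla\zeta=0$, so $z=0$. Then $\nabla r=-\Pi G=0$, and $r=0$ by \eqref{poinc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{est}, any sequence $\tau\to0$ has a subsequence along which $\tilde\rho^\tau\weak\rho$ and $p^\tau\weak p$ in $L^2(0,T;H^1(\Om))$, for some $\rho$ and some $p\ge0$. By linearity,
\begin{equation}\label{weakE}
\tilde E^\tau\weak\tilde E:=\rho u-\nabla\rho,\qquad\hat E^\tau\weak\hat E:=\nabla p\qquad\text{in }L^2([0,T]\times\Om)^d .
\end{equation}
We show that $(\rho,p)$ is a weak solution and prove the other assertions along this subsequence. By Lemma \ref{uniq} the limits do not depend on the subsequence, so the whole family converges.

\smallskip
\emph{Step 1: the equation.} Let $\phi\in C_c^\infty(\R^d)$. Since $\mu^\tau_{k+1}=(\id+\tau\nabla p^\tau_{k+1})_\#\rho^\tau_{k+1}$, Taylor's formula and \eqref{poinc} give
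\[
\int\phi\,(\rho^\tau_{k+1}-\mu^\tau_{k+1})=-\int_{I_k}\!\int\nabla\phi\cdot\hat E^\tau+O\big(\tau^2\|\nabla p^\tau_{k+1}\|^2\big).
\]
Add these jumps to the identities \eqref{flux} for the Fokker-Planck steps up to time $t$. By Lemma \ref{est}, the remainders sum to $O(\tau)$, and the integral of $|\hat E^\tau|$ over the last, incomplete step is $O(\sqrt\tau)$. Thus, locally uniformly in $t\ge0$,
\begin{equation}\label{approx}
\int\phi\,(\tilde\rho^\tau_t-\rho_0)=\int_0^t\!\!\int\nabla\phi\cdot(\tilde E^\tau-\hat E^\tau)+O(\sqrt\tau).
\end{equation}

Evaluate \eqref{approx} at times $s_\tau\ge0$ tending to some $t\in[0,T]$. By Lemma \ref{est} and \eqref{weakE}, the right-hand side tends to $\int_0^t\!\int\nabla\phi\cdot(\tilde E-\hat E)$. The densities $\tilde\rho^\tau_{s_\tau}$ are bounded in $L^2(\Om)$, so they converge weakly, to a limit that depends only on $t$. Taking $s_\tau=t$ and using dominated convergence, we see that these limits form a representative of $\rho$. With this representative,
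\begin{equation}\label{cc}
\tilde\rho^\tau_{s_\tau}\weak\rho_t\ \text{ in }L^2(\Om)\qquad\text{whenever }s_\tau\to t\in[0,T].
\end{equation}
Smooth functions are dense in $H^1(\Om)$, so $\rho$ starts at $\rho_0$ and has flux $\tilde E-\hat E$. In particular it is continuous for $W_2$.

\smallskip
\emph{Step 2: uniform convergence.} By construction, each of $\rho^\tau_t$ and $\hat\rho^\tau_t$ is within $W_2$-distance $\tau\|\nabla p^\tau_t\|=O(\sqrt\tau)$ of some $\tilde\rho^\tau_s$ with $|s-t|\le\tau$. So by \eqref{cc}, whenever $s_\tau\to t\in[0,T]$, the values of all three interpolations at $s_\tau$ converge to $\rho_t$ in $W_2$. Since $\rho$ is continuous and $[0,T]$ is compact, the convergence is uniform.

\smallskip
\emph{Step 3: the constraints.} For $t\in I_k$ we have $\hat\rho^\tau_t=\tilde\rho^\tau_{t_{k+1}}$. Hence \eqref{cc} gives $\hat\rho^\tau_t\weak\rho_t$ in $L^2(\Om)$ for every $t$, and so $\rho_t\in\cK$. By Rellich's theorem this convergence is strong in the dual space $H^1(\Om)^*$. By dominated convergence, $\hat\rho^\tau\to\rho$ strongly in $L^2(0,T;H^1(\Om)^*)$. Pairing with $p^\tau\weak p$, we obtain
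\[
\int_0^T\!\!\int p(1-\rho)=\lim_{\tau\to0}\int_0^T\!\!\int p^\tau(1-\hat\rho^\tau)=0 .
\]
The integrand on the left is nonnegative, so $p(1-\rho)=0$ a.e. Thus $(\rho,p)$ is a weak solution.

\smallskip
\emph{Step 4: the momentum $E^\tau$.} By \eqref{interp}, the mass of $|E^\tau|$ on $I_k\times\Ob$ is at most $\int_{I_k}\!\int(|\tilde E^\tau|+|\hat E^\tau|)$. The total mass up to time $T$ is therefore bounded, and it suffices to consider Lipschitz test fields $f$. Also, a single step carries mass $O(\sqrt\tau)$ for each of the three momenta, so the step containing $T$ can be neglected. On the earlier steps, \eqref{interp} gives
\[
\int_{I_k\times\Ob}f\cdot\mathrm dE^\tau=\int_{I_k}\!\int\Big[f\big(a(t),x\big)\cdot\tilde E^\tau_t(x)-f\big(b(t),S_t(x)\big)\cdot\hat E^\tau_t(x)\Big]\dd x\dd t .
\]
Replacing both values of $f$ by $f(t,x)$ changes the sum over $k$ by at most
\[
\tau\,\mathrm{Lip}(f)\int_0^T\!\!\int\big(|\tilde E^\tau|+|\hat E^\tau|+|\hat E^\tau|^2\big)=O(\tau).
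\]
Together with \eqref{weakE}, this proves $E^\tau\weaks\tilde E-\hat E$.

\smallskip
\emph{Step 5: the velocities.} Set $\hat v:=\nabla p$, $\tilde v:=u-\nabla\rho/\rho$ and $v:=\tilde v-\hat v$, where the quotient is $0$ on $\{\rho=0\}$. Then (3) holds. So does (1), by \eqref{poinc} and because $\nabla\rho=0$ a.e.\ on $\{\rho=0\}$. For (2), it remains to show that $|\nabla\rho|^2/\rho$ is integrable.

We have $\nabla\rho\cdot\nabla p=0$ a.e., since the first factor vanishes a.e.\ on $\{\rho=1\}$ and the second a.e.\ on $\{\rho<1\}$. For $0<\e\le1$, apply \eqref{chain} to $\rho$ with a function $F$ equal to $(s+\e)\log(s+\e)$ for $s\in[0,1]$:
\[
\int F(\rho_T)-\int F(\rho_0)=\int_0^T\!\!\int\frac{\rho u\cdot\nabla\rho-|\nabla\rho|^2}{\rho+\e}
\le\frac{M^2T}2-\frac12\int_0^T\!\!\int\frac{|\nabla\rho|^2}{\rho+\e}.
\]
The left-hand side is bounded independently of $\e$, because $0\le\rho\le1$. Letting $\e\downarrow0$ gives (2) by monotone convergence.
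\end{proof}

\section{Variants covered by the same proof}\label{sec:var}

\subsection{Variant 1: the time variable in the drift}
At a time $s$ in the first half of $I_k$, definition \eqref{interp} evaluates the drift at time $2s-t_k$. This is the choice for which $(\rho^\tau,E^\tau)$ solves the continuity equation, and it is the one used in the proofs of \cite{MS}. The displayed definition of the velocity in \cite{MS} has $u_s$ instead.

The theorem also holds with that reading. Let $\chi_\tau$ be the indicator function of the union of the first halves. The drift part of $E^\tau$ becomes $2\chi_\tau(s)u_s\rho^\tau_s$. By \eqref{cc}, $\chi_\tau(s)(\rho^\tau_s-\rho_s)\weak0$ in $L^2(\Om)$ for each $s$, with a uniform bound. Since $2\chi_\tau\weaks1$ in $L^\infty(0,T)$, the drift part still converges to $\rho u$. The other parts are treated as in Step 4.

\subsection{Variant 2: other domains}
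Apart from guaranteeing a connected domain with Lipschitz boundary, convexity was used only to keep the points $S_t(x)$ in $\Ob$. Theorem \ref{main} therefore holds on any bounded connected Lipschitz open set with $|\Om|>1$. In this case $W_2$ is defined with the Euclidean cost, and $\rho^\tau$ and $E^\tau$ are regarded as measures on the convex hull of $\Ob$. The proof also applies on a flat torus of volume larger than $1$. There one works with periodic functions and, in Lemma \ref{proj}, with a lift of $y$ nearest to $x$.

\end{document}
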